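\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\tr}{tr}

\title{Topologically slice 4-strand pretzel knots are ribbon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly which pretzel knots $P(2n,m,-2n\pm1,-m)$ are topologically slice, and deduce that a 4-strand pretzel knot is topologically slice if and only if it is ribbon. The main obstruction is the twisted Alexander polynomial of the double cover, which distinguishes these knots from their ribbon mutants. We also prove the slice-ribbon conjecture for large families of pretzel knots with more strands.
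\end{abstract}

\maketitle

\section{Introduction}

A knot in $S^3$ is \emph{smoothly} or \emph{topologically slice} when it is the boundary of, respectively, a smooth or a locally flat disc in $B^4$. Ribbon knots are smoothly slice, and the slice-ribbon conjecture asserts the converse.

The conjecture is known for 2-bridge knots \cite{Lis07}, for 3-strand pretzel knots \cite{GJ11,Lec15,Mil17b,KLS22,Sau26}, and for 4-strand pretzel links of two components \cite{AKPR21}. With more than three strands the order of the parameters matters. Cyclically adjacent parameters $q,-q$ can be deleted by a ribbon move \cite[Proposition 2.1]{Lec15}. Following \cite{LW26}, call a pretzel knot \emph{detectably ribbon} if such deletions reduce it to one of the unknots $P(a)$ or $P(a,-a\pm1)$. The next theorem is due to Lecuona, and independently to Long for four strands. Lecuona left out one family with an odd number of strands, whose last members were recently excluded by Saurabh.

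\begin{thm}[\cite{Lec15,Lon14,Sau26}]\label{lecuona}
Let $P(p_1,\dots,p_N)$ be a smoothly slice knot with $N\ge3$, all $|p_i|\ge2$, and one even parameter. Then some reordering of its parameters gives a detectably ribbon knot.
\end{thm}

For $N=4$ this leaves the knots $P(2n,m,-2n\pm1,-m)$, each of which has the same double branched cover as a ribbon knot. The strongest earlier result on this family that we know of is Miller's.

\begin{thm}[\cite{Mil17a}]\label{miller}
Let $m$ be odd, with a prime factor $p$ such that $2$ is a primitive root mod $p$, $p\nmid 2n(2n\pm1)$, $n\ge\frac{p+1}2$, and $(n,p)\ne(3,5)$. Then $P(2n,m,-(2n\pm1),-m)$ is not topologically slice.
\end{thm}

Our main theorem settles the whole family.

\begin{thm}\label{main}
Let $a+b=\pm1$ and let $m$ be odd. Then $P(a,m,b,-m)$ is topologically slice if and only if
\[1\in\{|a|,|b|,|m|\}\quad\text{or}\quad |m|\in\{|a|,|b|\}.\]
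In these cases it is ribbon.
\end{thm}

For four strands we can also replace the gauge theory behind Theorem \ref{lecuona} by an argument with the Alexander polynomial, which allows parameters $\pm1$. This gives a complete classification.

\begin{thm}\label{four}
For a knot $K=P(p_1,p_2,p_3,p_4)$ with nonzero parameters, the following are equivalent.
\begin{enumerate}
\item $K$ is topologically slice.
\item $K$ is ribbon.
\item $K$ or its mirror is isotopic to $P(a,1-a,m,-m)$ with $m$ odd, or to $P(1,3,k,-k-3)$ with $k\ge1$.
\end{enumerate}
In particular, the slice-ribbon conjecture holds for 4-strand pretzel knots.
\end{thm}

The ribbon discs for $P(1,3,k,-k-3)$ were found by Lecuona and Wand \cite[Theorem 1.1(3)]{LW26}.

Lecuona conjectured that every ribbon pretzel knot with all $|p_i|\ge2$ is detectably ribbon \cite[Conjecture 2.4]{Lec15}. We do not prove this in general, but we obtain it, together with the slice-ribbon conjecture, in the following cases.

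\begin{thm}\label{many}
Let $K=P(p_1,\dots,p_N)$ be a knot with $N\ge3$, all $|p_i|\ge2$, and one even parameter $a$. Suppose that one of the following holds.
\begin{enumerate}
\item The integers $p_i$ are pairwise distinct.
\item $N\le13$, and either $N$ is odd or $3\nmid a$.
\end{enumerate}
Then $K$ is smoothly slice if and only if it is detectably ribbon.
\end{thm}

Like Miller, we use the obstruction of Kirk and Livingston \cite{KL99} in the form developed in \cite{HKL10}, and we follow her in showing that a polynomial is not a norm by finding a root of odd multiplicity on the unit circle. She uses $p$-fold covers and characters of order 2, while we use the double cover and characters of odd order. Mutation preserves the double branched cover but not the branch curve inside it, and the twisted polynomial depends on that curve. The matrices involved are then $2\times2$ for all values of the parameters.

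\section{Background}

From now on $K=P(p_1,\dots,p_N)$ has nonzero parameters, exactly one of them even. If $N$ is odd we take the even one to be $p_N$. Rotating or reversing the list of parameters, or moving a parameter $\pm1$, does not change the unoriented knot. We write $\doteq$ for equality up to a nonzero constant and a power of the variable.

\subsection{Obstructions from the double cover}

The double branched cover $Y$ of $K$ is obtained by surgery on a $0$-framed unknot together with $N$ of its meridians, framed $p_1,\dots,p_N$. In terms of the meridians $\mu_0,\dots,\mu_N$ of these curves,
\begin{equation}\label{piY}
\pi_1(Y)=\langle \mu_0,\dots,\mu_N \mid \mu_0\text{ central},\ \mu_i^{p_i}\mu_0=1\ (i\ge1),\ \mu_1\cdots\mu_N=1\rangle ,
\end{equation}
and $|H_1(Y)|=|\prod p_i\cdot\sum 1/p_i|$. For a character $\chi\colon H_1(Y)\to\Q/\Z$ with $\chi(\mu_0)=0$, let $\chi_i\in[0,1)$ represent $\chi(\mu_i)$. Then $p_i\chi_i$ and $\sum\chi_i$ are integers. The \emph{support} of $\chi$ is $\{i:\chi_i\neq0\}$.

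Let $\Delta_\chi(s)\in\C[s^{\pm1}]$ be the twisted Alexander polynomial of the double cover of the exterior of $K$ associated to $\chi$. Let $\sigma(Y,\chi)$ be the Casson--Gordon signature. It equals $\frac1r(\sign^\chi V-\sign V)$ whenever $r$ copies of $(Y,\chi)$ bound a 4-manifold $V$.

Suppose that $K$ is topologically slice, and fix a slice disc. The double cover $W$ of $B^4$ branched over this disc is a rational homology ball. The kernel $\mathcal M$ of $H_1(Y)\to H_1(W)$ is a metabolizer for the linking form, so $|\mathcal M|^2=|H_1(Y)|$. Call $\chi$ \emph{admissible} if it has odd prime order and vanishes on $\mathcal M$. Nonzero multiples of admissible characters are admissible.

\begin{thm}\label{obstruction}
Let $\chi$ be admissible.
\begin{enumerate}
\item \textup{(\cite{KL99})} $\Delta_\chi(s)\doteq(1-s)f(s)\bar f(s^{-1})$ for some $f\in\C[s^{\pm1}]$, where the bar conjugates coefficients.
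\item \textup{(\cite{CG86,Gil82}; see also \cite[Section 2]{Mil17b})} $|\sigma(Y,\chi)|\le1+\dim H_1(Y;\C_\chi)$.
\end{enumerate}
\end{thm}

\subsection{Fox derivatives and dihedral representations}

Let $\langle g_0,\dots,g_k\mid r_1,\dots,r_k\rangle$ present the knot group, with $g_0$ a meridian. Let $\rho$ be a representation sending meridians into $t\cdot GL_d(\C)$. Lift $\rho(g_j)$ to the affine map $v\mapsto\rho(g_j)v+v_j$ of $\C(t)^d$. Each relator then becomes a translation, by a vector depending linearly on the $v_j$, and the matrix of this dependence is the Fox matrix. Set $v_0=0$ and divide the determinant of the resulting square matrix by $\det(1-\rho(g_0))$. The quotient is Wada's invariant $\tau_\rho$ \cite{Wad94}. It is the ratio of the orders of the first and zeroth twisted homology \cite{KL99}. When $d=1$ and meridians map to $t$, it is $\Delta_K(t)/(1-t)$.

Orient the standard diagram of $K$ so that both strands of the $i$th twist region point down for $i$ odd and up for $i$ even. The one exception is region $N$ when $N$ is odd, whose strands are antiparallel. Let $x_i$ and $y_i$, for $i\in\Z/N$, be the Wirtinger generators of the top and bottom arcs between regions $i$ and $i+1$.

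Let $\chi$ have odd prime order $\ell$, with $\chi(\mu_0)=0$. Put
\[c_i=\ell(\chi_1+\dots+\chi_i)\in\Z/\ell,\qquad
r_c=\begin{pmatrix}\cos(2\pi c/\ell)&\sin(2\pi c/\ell)\\ \sin(2\pi c/\ell)&-\cos(2\pi c/\ell)\end{pmatrix}.\]
The loop $x_{i-1}^{-1}x_i$ lifts to $\mu_i$ and the loop $y_0^{-1}x_0$ lifts to $\mu_0^{\pm1}$. So $\chi$ corresponds to the Fox colouring that gives both $x_i$ and $y_i$ the colour $c_i$, and thus to the representation
\begin{equation}\label{dihedral}
\rho(x_i)=\rho(y_i)=t\,r_{c_i}.
\end{equation}
With $s=t^2$, this is induced from the representation of the double cover that defines $\Delta_\chi(s)$. The zeroth twisted homology vanishes because $\chi\neq0$. Hence Shapiro's lemma, as in \cite{HKL10}, gives
\begin{equation}\label{shapiro}
\Delta_\chi(t^2)\doteq\tau_\rho .
\end{equation}

We regard the $r_c$ as unit vectors in the plane of traceless symmetric real matrices. For a scalar $f$ and a vector $v$ in this plane, $\det(f+v)=f^2-|v|^2$.

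\section{Main theorem}

We first deduce Theorem \ref{main} from the lemmas that follow it.

\begin{proof}[Proof of Theorem \ref{main}]
If some parameter is $\pm1$, the parameters can be reordered freely. If $|m|\in\{|a|,|b|\}$, then two adjacent parameters are opposite and the other two have sum $\pm1$. In both cases $K$ is isotopic to some $P(a',b',m',-m')$ with $a'+b'=\pm1$ and $m'$ odd, and so is ribbon.

Now suppose that neither condition holds and that $K$ is topologically slice. Choose a prime $\ell\mid m$, with $\ell\nmid ab$ if possible. Since $|H_1(Y)|=m^2$, there is an admissible character $\chi$ of order $\ell$. It satisfies $\chi(\mu_0)=-m\chi(\mu_2)=0$.

By Lemmas \ref{pair} and \ref{single}, the support of $\chi$ is not $\{2,4\}$. Using the symmetries of the parameter list and taking a mirror image if necessary, we may therefore assume that $\chi_1\ne0$ and $a,m>0$. Then Lemma \ref{remaining} leaves four cases. The case $P(5,15,-4,-15)$ with $\ell=5$ contradicts our choice of $\ell$, since $3\nmid 20$. In the other three cases, Lemma \ref{three} contradicts Lemma \ref{sign}.
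\end{proof}

\subsection{Computation of the twisted Alexander polynomial}

Let $\chi$ have odd prime order $\ell$, with $\chi(\mu_0)=0$, and with $\chi_N=0$ if $N$ is odd. Define the reflection $z_i$ and the real number $\kappa_i$ by
\[z_i=r_{(c_{i-1}+c_i)/2},\qquad r_{c_{i-1}}+r_{c_i}=2\kappa_iz_i,\]
where the division by 2 takes place in $\Z/\ell$. If $\chi_i=0$ then $\kappa_i=1$. For $\alpha\in(0,\pi)$ put
\begin{equation}\label{Mi}
M_i(\alpha)=\begin{cases}
(\cos\alpha+\kappa_iz_i)(z_i-\cos p_i\alpha)/\sin p_i\alpha&p_i\text{ odd},\\
-(\cos\alpha+\kappa_iz_i)\cot(p_i\alpha/2)&p_i\text{ even},\ N\text{ even},\\
2(1+z_i\cos\alpha)/(p_i\sin\alpha)&p_i\text{ even},\ N\text{ odd}.
\end{cases}
\end{equation}
Let $M=\sum M_i$ and
\[F_\chi(\alpha)=\det M(\alpha)\prod_{p_i\text{ odd}}\sin p_i\alpha\prod_{\chi_i\ne0}(\cos^2\alpha-\kappa_i^2).\]
This is a real function, defined outside a finite set.

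\begin{lem}\label{sign}
If $\chi$ is admissible, then $F_\chi$ does not take both positive and negative values on $(0,\pi)$.
\end{lem}

\begin{proof}
Apply Lemma \ref{det} to the representation \eqref{dihedral}, and put $t=e^{\mathrm i\alpha}$. For a region with parallel strands,
\[S_i=\mathrm i\,\frac{\cos\alpha+\kappa_iz_i}{\sin\alpha},\qquad
G_i=\begin{cases}-t^{p_i}z_i&p_i\text{ odd},\\ t^{p_i}&p_i\text{ even}.\end{cases}\]
In these two cases $(1+G_i)(1-G_i)^{-1}$ equals $\mathrm i(\cos p_i\alpha-z_i)/\sin p_i\alpha$ and $\mathrm i\cot(p_i\alpha/2)$. Hence $R_i=M_i/\sin\alpha$. The same identity holds for the antiparallel region, as one checks on the two eigenspaces of $z_N$.

The other factors in Lemma \ref{det} are as follows. We have $\det(1-X_i)\doteq\sin\alpha$ and $\det S_i\doteq(\cos^2\alpha-\kappa_i^2)/\sin^2\alpha$. Also $\det(1-G_i)\doteq\sin p_i\alpha$ for $p_i$ odd, and $\det(1-G_i)\doteq\sin^2(p_i\alpha/2)$ for $p_i$ even. For the antiparallel region $\det C_N\doteq\sin^2\alpha$.

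By \eqref{shapiro}, it follows that $\Delta_\chi(t^2)/(1-t^2)\doteq F_\chi(\alpha)\Pi(\alpha)$, where $\Pi$ is positive on $(0,\pi)$ outside a finite set. Theorem \ref{obstruction}(1) now gives
\[F_\chi(\alpha)\Pi(\alpha)=\lambda e^{\mathrm ik\alpha}|f(e^{2\mathrm i\alpha})|^2.\]
The left side is real. So unless it vanishes identically, $k=0$ and $\lambda$ is real.
\end{proof}

\subsection{Characters supported on an opposite pair}

Say that the parameters of $K$ are \emph{paired} if, in some order, they consist of an even number $a$, some pairs $q,-q$, and, when $N$ is even, a number $b$ with $\epsilon:=a+b=\pm1$. For odd $q$ put
\[h_q(\alpha)=\frac{\cos\alpha-\cos q\alpha}{\sin q\alpha}.\]
Then $h_{-q}=-h_q$ and $h_q(\pi/2)=0$.

We record the poles of a finite sum $H=\sum n_qh_q$ over odd $q\ge3$. Let $d\ge3$ be odd, and let $\alpha_0=\pi k/d$ with $0<k<d$ and $\gcd(k,d)=1$. Then $H$ has at most a simple pole at $\alpha_0$, with residue
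\begin{equation}\label{residue}
\big((-1)^k\cos\alpha_0-1\big)\,\nu_d,\qquad\text{where }\nu_d=\sum_{d\mid q}\frac{n_q}{q}.
\end{equation}
In particular, $H$ has a pole in $(0,\pi)$ unless every $n_q$ is zero.

\begin{lem}\label{pair}
Suppose that $K$ has paired parameters. Let $\chi$ be an admissible character with $\chi(\mu_0)=0$ and support $\{i,j\}$, where $p_i=-p_j$. Let $J$ be the set of positions strictly between $i$ and $j$, on the side not containing $a$, and put $H=\sum_{k\in J}h_{p_k}$.
\begin{enumerate}
\item If $N$ is odd, then $H=0$.
\item If $N$ is even, then on $(0,\pi)$ we have
\[Q_H:=\frac{\epsilon\sin^2(a\alpha/2)\sin b\alpha}{\sin^3\alpha}\,H\cdot\big(h_b-\cot(a\alpha/2)-H\big)\le\frac13 .\]
\end{enumerate}
\end{lem}

\begin{proof}
Only two reflections occur among the $r_{c_k}$: a reflection $x$ on the side containing $a$, and a reflection $y$ on the side $J$. Replacing $\chi$ by a multiple, we may assume that their colours differ by $(\ell-1)/2$. Then
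\[c:=2-\tr(xy)=2+2\cos(\pi/\ell)\ge3.\]
We have $M_i+M_j=0$. Every other $M_k$ is a scalar plus a multiple of $z_k\in\{x,y\}$, and for odd $p_k$ the coefficient of $z_k$ is $h_{p_k}$. So $M=f+H'x+Hy$ for scalar functions $f$ and $H'$, and
\[\det M=D+cHH',\qquad D=f^2-(H+H')^2.\]
Here $D$ is the determinant obtained by replacing $y$ with $x$. Opposite pairs of parameters contribute nothing to $f$ or to $H+H'$.

If $N$ is odd, \eqref{Mi} therefore gives
\[\det M=\frac4{a^2}+cH\Big(\frac{2\cot\alpha}{a}-H\Big).\]
The remaining factor of $F_\chi$ is a square up to a constant sign. Now $\det M$ is positive at $\pi/2$ and tends to $-\infty$ at any pole of $H$ in $(0,\pi)$. So Lemma \ref{sign} gives $H=0$.

If $N$ is even, then $H+H'=h_b-\cot(a\alpha/2)$. Computing on the two eigenspaces of $x$,
\[D=(\cos^2\alpha-1)\Big(\tan\frac{b\alpha}2-\cot\frac{a\alpha}2\Big)\Big(-\cot\frac{b\alpha}2-\cot\frac{a\alpha}2\Big)
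=\frac{-\epsilon\sin^3\alpha}{\sin^2(a\alpha/2)\sin b\alpha}.\]
Thus $\det M=D(1-cQ_H)$. The remaining factor of $F_\chi$ is $\pm\sin b\alpha$ times a square, so $1-cQ_H$ does not change sign. Since $Q_H\to0$ as $\alpha\to\pi/2$, we get $Q_H\le1/c\le1/3$.
\end{proof}

For $P(a,m,b,-m)$ and support $\{2,4\}$, naming the even parameter $a$, we have $H=h_b$.

\begin{lem}\label{single}
If $a$ is even, $a+b=\epsilon=\pm1$ and $|b|\ge3$, then $Q_{h_b}>1/3$ somewhere on $(0,\pi)$.
\end{lem}

\begin{proof}
We have
\[Q_{h_b}=-\epsilon\,\frac{\sin a\alpha\,(\cos\alpha-\cos b\alpha)}{2\sin^3\alpha}.\]
This is unchanged when $a,b,\epsilon$ are all negated, so assume $a>0$. If $\epsilon=-1$, the limit as $\alpha\to0$ is $a(b^2-1)/4\ge4$. If $\epsilon=1$, then $a\ge4$, and the value at $\alpha=3\pi/(2a)<\pi/2$ is $(\cos\alpha+\sin\alpha)/(2\sin^3\alpha)>1/2$.
\end{proof}

\subsection{The remaining characters}

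Other characters occur only when $\ell$ divides $ab$. Casson--Gordon signatures exclude nearly all of them.

\begin{lem}\label{cg}
Let $\chi$ be admissible, with $\chi(\mu_0)=0$ and support $I$. Then $E(\chi):=\sum p_i\chi_i(1-\chi_i)$ is an integer, and
\[\Big|\,2E(\chi)-\sum_{i\in I}\sgn p_i+\sgn\sum_{i=1}^N\frac1{p_i}\,\Big|\le|I|-1.\]
\end{lem}

\begin{proof}
The character $\chi$ is given by linking with an element of $\mathcal M$. The self-linking of that element is $\pm\sum p_i\chi_i^2$, which must therefore be an integer. So $E(\chi)\in\Z$.

A $\chi$-twisted cocycle on the group \eqref{piY} vanishes on the central element $\mu_0$, and hence on $\mu_i$ for $i\notin I$. Its values on the other $\mu_i$ are subject only to the nontrivial linear relation coming from $\mu_1\cdots\mu_N=1$. After dividing by coboundaries, we get $\dim H_1(Y;\C_\chi)=|I|-2$.

Let $L_i$ be $p_i$-surgery on the unknot, and $Y'=\#_iL_i$. Attaching a 2-handle along $\mu_1\cdots\mu_N$ gives a cobordism $U$ from $Y'$ to $Y$, over which $\chi$ extends. Its signature is $-\sgn\sum1/p_i$. The attaching circle is nonzero in $H_1(Y';\C_\chi)$, because the linear relation above is nontrivial. So $H_2(Y';\C_\chi)\to H_2(U;\C_\chi)$ is onto, and $\sign^\chi U=0$.

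By \cite[Lemma 3.1]{CG78}, applied to the zero section of a disc bundle, $\sigma(L_i,\chi)=2p_i\chi_i(1-\chi_i)-\sgn p_i$ for $i\in I$. For $i\notin I$ this invariant is zero. By additivity, the expression inside the absolute value is $\sigma(Y,\chi)$. Now apply Theorem \ref{obstruction}(2).
\end{proof}

\begin{lem}\label{remaining}
Let $K=P(a,m,b,-m)$ with $a\ge2$, $b\le-2$, $a+b=\epsilon=\pm1$, and $m\ge3$ odd, $m\ne a$. Let $\chi$ be admissible of order $\ell\mid m$, with $\chi_1\neq0$. Then either $K=P(5,15,-4,-15)$ and $\ell=5$, or some multiple of $\chi$ is as in one of the following cases.
\begin{enumerate}
\item[(A)] $K=P(6,3,-5,-3)$ and $(\chi_i)=\frac13(1,2,0,0)$.
\item[(B)] $K=P(10,5,-9,-5)$ and $(\chi_i)=\frac15(2,1,0,2)$.
\item[(C)] $K=P(9,m,-8,-m)$ and $(\chi_i)=\frac13(1,1,0,1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\chi_1\ne0$ we have $\ell\mid a$, so $\chi_3=0$. Also $\sgn\sum1/p_i=-\epsilon$.

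Suppose first that the support is $\{1,j\}$. Then $E=(a+p_j)\chi_1(1-\chi_1)$, so $\ell^2$ divides the nonzero number $a+p_j$. For the multiple of $\chi$ with $\chi_1=\frac{\ell-1}{2\ell}$,
\[|E|=\frac{|a+p_j|}{\ell^2}\cdot\frac{\ell^2-1}4\ge2.\]
If $j=4$, Lemma \ref{cg} gives $|2E-\epsilon|\le1$, a contradiction. If $j=2$, it gives $|2E-2-\epsilon|\le1$. This forces $\epsilon=1$, $\ell=3$ and $a+m=9$, which is case (A).

Now suppose that the support is $\{1,2,4\}$. Write $a=\ell a_0$ and $m=\ell m_0$. Each of the $\frac{\ell-1}2$ pairs $\pm k\chi$ of nonzero multiples has exactly one member of the form $\frac1\ell(j_1,j_2,0,j_4)$ with positive $j_1,j_2,j_4$ summing to $\ell$. Different pairs have different values of $j_1$. For this member,
\begin{equation}\label{E}
E=\frac{j_1}{\ell}\big(a_0(\ell-j_1)+m_0(j_2-j_4)\big),\qquad |2E-1-\epsilon|\le2 .
\end{equation}
As $E$ is an integer, $j_1\mid E$. So $E=0$ if $j_1\ge3$, and $E$ is even if $j_1=2$. If $j_1=1$, then $\ell-1$ and $j_2-j_4$ are even, so again $E$ is even. Hence $E\in\{0,2\}$, and $E=2$ requires $\epsilon=1$ and $j_1\le2$. Moreover, if $E=2$ and $j_1=2$, then $a_0(\ell-2)+m_0(j_2-j_4)=\ell$ with $m_0(j_2-j_4)$ odd, so $a_0$ is even.

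When we sum $E$ over all the pairs, the terms coming from $m$ and $-m$ cancel. The sum is therefore
\[a\sum_{j=1}^{(\ell-1)/2}\frac{j(\ell-j)}{\ell^2}=\frac{a_0(\ell^2-1)}{12}.\]
So $\epsilon=1$, and this sum is 2 or 4, the value 4 requiring $\ell\ge5$ and $a_0$ even. Thus $(\ell,a_0)$ is $(3,3)$, $(5,1)$ or $(5,2)$.

The first possibility is case (C). In the other two, some pair has $j_1=1$ and $E=2$, so $4a_0+m_0(j_2-j_4)=10$ with $j_2-j_4\in\{0,\pm2\}$. If $a_0=1$ then $m=15$. If $a_0=2$ then $m=5$ and $(j_1,j_2,j_4)=(1,3,1)$, and doubling this character gives case (B).
\end{proof}

\section{Arbitrary 4-strand pretzel knots}

\begin{proof}[Proof of Theorem \ref{four}]
The knots in (3) are ribbon, as recalled in the introduction, and ribbon knots are topologically slice. Suppose that $K$ is topologically slice, and apply Lemma \ref{foxmilnor} below. If one parameter is $1$, the order of the parameters is irrelevant. The only order still to be considered is $P(a,m,1-a,-m)$. By Theorem \ref{main} and the first paragraph of its proof, this knot is also of the form (3).
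\end{proof}

\begin{lem}\label{foxmilnor}
If $K=P(p_1,p_2,p_3,p_4)$ is topologically slice, then up to order and overall sign its parameters are $a,1-a,m,-m$ with $m$ odd, or $1,3,k,-k-3$ with $k\ge1$.
\end{lem}

\begin{proof}
The sum $\Sigma=\sum p_i$ is odd, and we may assume that it is positive. Put $k_i=2p_i-\Sigma$, so that $\sum k_i=-2\Sigma$. For odd $k$ let
\[[k]=\frac{z^{k/2}-z^{-k/2}}{z^{1/2}-z^{-1/2}}=\sgn(k)\sum_{|j|<|k|/2}z^j .\]
Lemma \ref{det}, with every $X_i=t=-z$, gives the following formula (compare \cite{Bel26}):
\[(1-z)^3\Delta_K(-z)\doteq\sum_i(1+z^{p_i})\prod_{j\ne i}(1-z^{p_j})=4(1-z^\Sigma)+2\sum_i(z^{\Sigma-p_i}-z^{p_i}).\]
With $\Delta_K$ normalized to be symmetric, it follows that
\[L:=2[\Sigma]+\sum_i[k_i]=\pm(1-z)(1-z^{-1})\Delta_K(-z).\]
The constant is fixed by evaluating at $z=-1$, where the previous sum is 16. By the Fox--Milnor condition \cite{FM66}, $L=\pm g(z)g(z^{-1})$ for some $g\in\Z[z]$ with $g(0)\ne0$ and $g(1)=0$.

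Comparing constant terms, the sum $\|g\|^2$ of the squares of the coefficients of $g$ equals $|2+\sum\sgn k_i|$. Some $k_i$ is negative, so $\|g\|^2$ is 2 or 4.

\smallskip
\emph{Case $\|g\|^2=2$.} Here $g=\pm(1-z^m)$ with $m\ge1$, so
\[L=\eta\big(2[1]+[2m-1]+[-2m-1]\big),\qquad \eta=\pm1.\]
The $[k]$ with $k>0$ are linearly independent. So the list $\Sigma,\Sigma,k_1,\dots,k_4$ is a reordering of
\[\eta,\ \eta,\ \eta(2m-1),\ -\eta(2m+1),\ j,\ -j\]
for some odd $j$. Since no $p_i$ is zero, $-\Sigma$ is not in the list, and $j\ne\pm\Sigma$. Thus $\Sigma$ occurs twice among the first four entries, which forces $\Sigma=\eta=1$. The parameters are then $m,-m,\frac{1+j}2,\frac{1-j}2$. Only one of them is even, so $m$ is odd.

\smallskip
\emph{Case $\|g\|^2=4$.} Exactly one $k_i$ is negative, say $k_4$, and $L=g(z)g(z^{-1})$. The nonzero coefficients of $g$ are $1,1,-1,-1$. So $L$ has at most four negative coefficients in positive degrees.

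Write the positive numbers $\Sigma,\Sigma,k_1,k_2,k_3$ as $2n_i+1$ with $n_1\le\dots\le n_5$. Then $-k_4=2T+1$, where $T=2+\sum n_i$. For $0\le j\le T$ the coefficient of $z^j$ in $L$ is $\#\{i:n_i\ge j\}-1$. Hence $T-n_5\le4$, that is,
\[n_1+n_2+n_3+n_4\le2 .\]
In particular $n_1=n_2=0$.

Suppose that $\Sigma>1$. Then two of the $k_i$ equal 1, so two parameters equal $(\Sigma+1)/2$. This number must be odd, so $\Sigma\ge5$. It follows that $n_4=2$ and $n_3=0$, and $K=P(3,3,3,-4)$. But this knot has signature $\pm4$.

So $\Sigma=1$. Order the positive parameters as $p_1\le p_2\le p_3$. Then $p_4=-T$ and $p_1+p_2\le4$, so $(p_1,p_2)$ is $(1,1)$, $(1,2)$ or $(1,3)$. The last has the required form. In the first two, the part of $L$ of positive degree is respectively
\[-z^{T-1}-z^T\qquad\text{or}\qquad z-z^{T-2}-z^{T-1}-z^T .\]
The polynomial $g$ has degree $T$ and four terms, and the two top coefficients of $L$ are $-1$. After changing the sign of $g$ and reversing its coefficients if necessary, we therefore have $g=1+z-z^j-z^T$ with $2\le j\le T-2$. The part of $g(z)g(z^{-1})$ of positive degree is then
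\[z+z^{T-j}-z^{j-1}-z^j-z^{T-1}-z^T.\]
Comparing gives $(j,T)=(2,4)$ or $(3,5)$ respectively. The parameters are $1,1,3,-4$ or $1,2,3,-5$, and both lists have the required form.
\end{proof}

\section{More strands}

\begin{proof}[Proof of Theorem \ref{many}]
Let $K$ be smoothly slice, and rotate the list so that $a=p_N$. By Theorem \ref{lecuona} the parameters are paired. Take the matching given by Lemma \ref{matching} below. For a matched pair $i<j$ and odd $q\geq3$, let $n_q$ be the number of parameters $q$ minus the number of parameters $-q$ strictly between positions $i$ and $j$. Call the pair \emph{balanced} if every $n_q$ is zero. By Lemmas \ref{pair} and \ref{rigid}, a matched pair is balanced provided that $N$ is odd, or $3\nmid a$, or $n_3=0$.

Assume (1). We claim that every matched pair is balanced. Only the case with $N$ even and $3\mid a$ needs comment, and there $b\ne\pm3$. If $3$ and $-3$ occur, they form a matched pair with $n_3=0$, which is therefore balanced. As the parameters are distinct, no other matched pair interleaves with it. So in any case every matched pair has $n_3=0$, and the claim follows.

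When $N$ is even, $-b$ is not a parameter, since it would be matched with a second copy of $b$. So the positions inside any matched pair form a union of matched pairs. Deleting innermost pairs one at a time shows that $K$ is detectably ribbon.

Assume (2), so that again every matched pair is balanced. In the free group on $\xi_3,\xi_5,\dots$ put $\xi_{-q}=\xi_q^{-1}$, and read $\xi_{p_1}\cdots\xi_{p_{N-1}}$ as a path in the cubic lattice, the Cayley graph of the abelianization. The two letters of a matched pair traverse the same edge in opposite directions. So as a 1-chain the path is zero if $N$ is odd. If $N$ is even it is a single edge labelled $\xi_b$, which must join the two ends of the path. Let $w$ be the word above, followed by $\xi_b^{-1}$ if $N$ is even. Then $w$ is a closed path of length at most 12 that is zero as a chain.

Suppose that $w\ne1$. Its cyclic reduction is a nonempty closed path without backtracking that is zero as a chain. The image of this path has at most 6 edges, has no vertex of valence one, and is not a circle. So it contains two edge-disjoint cycles or a theta graph. But the cubic lattice is bipartite, and no two of its vertices have three common neighbours, so such subgraphs have at least 7 edges. Hence $w=1$, which says that $K$ is detectably ribbon.
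\end{proof}

\subsection{Identifying the metabolizer}

The next lemma uses the lattice embeddings studied in \cite{Lec15}. Reading off the metabolizer from an embedding is an idea used in \cite{GJ11}.

\begin{lem}\label{matching}
Let $K$ be smoothly slice, with paired parameters and all $|p_i|\ge2$. Remove the position of $a$ and, if $N$ is even, a suitable position carrying $b$. The other positions can be matched in pairs $\{i,j\}$ with $p_i=-p_j$, each of which is the support of an admissible character vanishing on $\mu_0$.
\end{lem}

\begin{proof}
Taking a mirror image if necessary, assume that $\theta:=-\sum1/p_i>0$. If $N$ is odd, then $a<0$ and $\theta=1/|a|$. If $N$ is even, then $a+b=1$ and $\theta=1/|ab|$.

Let $-d_1,\dots,-d_k$ be the negative parameters. Then $Y$ bounds a positive definite star-shaped plumbing. It has a central vertex $u$ of weight $k$, a leg of $d_j-1$ vertices of weight 2 for each $j$, and a leg consisting of one vertex $v_i$ of weight $p_i$ for each positive parameter. Its rank $r$ is $\sum d_j$ for $N$ odd and $1+\sum d_j$ for $N$ even. Gluing on $-W$ and applying Donaldson's theorem \cite{Don87} embeds the plumbing lattice in $\Z^r$.

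The determinant of the lattice is odd, so the vertices are linearly independent mod 2. In particular, no two vertices of weight 2 have the same support. It follows that the $j$th chain has the form $e_{j,1}-e_{j,2},\dots,e_{j,d_j-1}-e_{j,d_j}$ up to signs, with disjoint blocks of basis vectors for different $j$. When $N$ is even there is one further basis vector $f$. When $N$ is odd, omit $f$ and the numbers $\delta_i$ in what follows.

Put $\one_j=\sum_le_{j,l}$. The vector $u$ has square $k$ and meets all $k$ blocks. So, after changes of sign, $u\cdot\one_j=1$ and $u\cdot f=0$. Since $v_i$ is orthogonal to the chains, we can write
\[v_i=\sum_jc_{ij}\one_j+\delta_if,\qquad \sum_jc_{ij}=u\cdot v_i=1 .\]

The $v_i$ are mutually orthogonal, and they span a hyperplane in the real span $V$ of $f$ and the $\one_j$. The projections of $u$ to $V$ and to this hyperplane have squares $\sum1/d_j$ and $\sum_{p_i>0}1/p_i$. So a unit normal $n\in V$ to the hyperplane satisfies $(u\cdot n)^2=\theta$. Hence, when $N$ is even, the $\delta_i$ are not all zero. Likewise, the $j$th column of $(c_{ij})$ can be zero only if $1/d_j=\theta$. By parity this happens only if $N$ is odd and $-d_j=a$.

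Now compare the two expressions
\[\sum_jd_j\sum_ic_{ij}^2+\sum_i\delta_i^2=\sum_{p_i>0}p_i=\begin{cases}\sum d_j-|a|&N\text{ odd},\\ \sum d_j+1&N\text{ even}.\end{cases}\]
For $N$ odd, the column of $a$ must vanish. Every other column, and the vector $(\delta_i)$, must have exactly one nonzero entry, equal to $\pm1$. The rows of $(c_{ij})$ sum to 1, and there are as many rows as nonzero entries. So $v_i=\one_{j(i)}$ for distinct indices $j(i)$, except that for $N$ even one vector is $\one_{j(i)}\pm f$. That vector has $p_i=d_{j(i)}+1$, and accounts for $a$ and $b$. The other vectors define the matching.

Every vector of $\Z^r$ gives a cohomology class on the closed 4-manifold, whose restriction to $H^2(Y)\cong\operatorname{Hom}(H_1(Y),\Q/\Z)$ extends over $W$ and so vanishes on $\mathcal M$. Up to an overall sign, the values of this character on the meridians of the vertices are the coordinates of the vector in the basis of vertices. If $v_i=\one_j$, then $e_{j,1}-v_i/d_j$ lies in the rational span of the $j$th chain. So $e_{j,1}$ gives a character of order $d_j$ that vanishes on $\mu_0$ and is supported on the matched pair. A multiple of it has odd prime order.
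\end{proof}

\subsection{The inequality $Q_H\le1/3$}

\begin{lem}\label{rigid}
Let $a$ be even, $a+b=\pm1$ and $|b|\ge3$. Let $H=\sum n_qh_q$ be a finite sum over odd $q\ge3$ with $n_q\in\Z$. Assume that $3\nmid a$ or $n_3=0$. If $Q_H\le1/3$ on $(0,\pi)$, then every $n_q$ is zero.
\end{lem}

\begin{proof}
Negating $a$, $b$ and $H$ does not change $Q_H$, so assume that $a+b=1$. We use the notation of \eqref{residue}.

\smallskip
\emph{Step 1: if $n_q\ne0$, then $q$ divides $a$ or $b$.} Let $d$ be the largest multiple of $q$ with $n_d\ne0$, so that $\nu_d\neq0$. Suppose that $d$ divides neither $a$ nor $b$. At each $\alpha_0=\pi k/d$ the function $Q_H$ has a double pole. It is bounded above, so $\sin b\alpha_0>0$.

The function $\sin b\alpha/\sin\alpha$ has period $\pi$. Therefore $\sin(2\pi jb/d)$ and $\sin(2\pi j/d)$ have the same sign for all $j$ prime to $d$. Taking $j=1,2,4,\dots$ shows that the fractional parts of $b/d$ and $1/d$ have the same binary expansion. So $d$ divides $1-b=a$, a contradiction.

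\smallskip
\emph{Step 2: the divisors of $b$.} Let $d>1$ divide $b$. If $H$ and $h_b-H$ both had a pole at $\pi/d$, then $Q_H$ would have a simple pole there and would be unbounded above. So $\nu_d\in\{0,1/b\}$.

By Step 1, only divisors of $b$ contribute to $\nu_d$. Taking $d=|b|$ gives $n_{|b|}h_{|b|}=\delta h_b$ with $\delta\in\{0,1\}$. If $d$ were the largest proper divisor of $b$ with $n_d\ne0$, we would have $|\nu_d-\delta/b|=|n_d|/d>1/|b|$, which is impossible. Thus
\[H=\delta h_b+\Theta,\qquad\Theta=\sum_{q\mid a}n_qh_q .\]
By hypothesis, $h_3$ does not occur in $\Theta$.

\smallskip
\emph{Step 3: $\Theta=0$.} Suppose not, and let $A=|a|$, so that $A\ge10$. The function $Q_H$ is even and has period $\pi$. So the inequality holds at each of the $A$ points $t=e^{\mathrm i\alpha}$ with $t^A=-1$. At these points $\cot(a\alpha/2)=0$, $\sin b\alpha=-\sin\alpha$ and $h_b=-2\cot\alpha$. The inequality becomes
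\begin{equation}\label{average}
\Theta^2\sin^2\alpha+(1-2\delta)\,\Theta\sin2\alpha\le\tfrac13\sin^4\alpha .
\end{equation}
We average \eqref{average} over these points. The functions $t^j$ with $0\le j<A$ are orthonormal for this average, and the right side has average $1/8$.

We have
\[h_q=\mathrm i\,\frac{(1-t^{q-1})(1-t^{q+1})}{1-t^{2q}},\]
and $2q\mid A$ for every $q$ occurring in $\Theta$. So $(1-t^A)\Theta/\mathrm i$ is an integer polynomial in $t^2$ of degree at most $A$ in $t$, whose coefficients $\theta_j$ satisfy $\theta_j=\theta_{A-j}$. At our points it follows that
\[\Theta=\frac{\mathrm i}2\sum_{0<j<A}\theta_jt^j .\]
Here $\theta_2=\theta_{A-2}=0$, because $h_3$ does not occur. Also $\theta_{q-1}=-n_q\ne0$ for the least $q$ that does occur.

Since $2\mathrm i\sin2\alpha=t^2+t^{A-2}$, the function $\Theta\sin2\alpha$ has average zero. The polynomial $4\Theta\sin\alpha=(t-t^{-1})\sum\theta_jt^j$ has at least two nonzero integer coefficients, all in degrees between $1$ and $A-1$. So $\Theta^2\sin^2\alpha$ has average at least $1/8$. Therefore \eqref{average} is an equality at every one of our points.

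Multiplying by 16, we find that $(2\sin\alpha)^4$ is 3 times an algebraic integer. But $2\sin\alpha$ is a unit times $1-t^2$, which divides $1-t^A=2$. So 3 divides 16, a contradiction.

\smallskip
Thus $H=\delta h_b$, and Lemma \ref{single} gives $\delta=0$.
\end{proof}

\section{Matrix computations}

It remains to prove the determinant formula and to treat cases (A), (B) and (C).

Let $\rho$ be a representation of the knot group with $\rho(x_i)=\rho(y_i)=X_i\in t\cdot GL_d(\C)$. If $N$ is odd, assume that $X_{N-1}=X_0$. For a region $i$ with parallel strands, write $X=X_{i-1}$ and $X'=X_i$, and put
\begin{gather*}
S_i=(1-X)^{-1}+(1-X')^{-1}-1,\qquad
G_i=\begin{cases}(XX')^k&p_i=2k,\\-(XX')^kX&p_i=2k+1,\end{cases}\\
C_i=(1-G_i)S_i^{-1},\qquad R_i=S_i(1+G_i)(1-G_i)^{-1}.
\end{gather*}
All of these inverses exist over $\C(t)$. For the antiparallel region put
\[C_N=(1-X_0)^2,\qquad R_N=-\frac4{p_N}X_0(1-X_0)^{-2}.\]

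\begin{lem}\label{det}
With this notation,
\[\tau_\rho\doteq\det\Big(\sum_{i=1}^NR_i\Big)\prod_{i=1}^N\frac{\det C_i}{\det(1-X_i)} .\]
\end{lem}

\begin{proof}
Let $B(x,x')=(xx'x^{-1},x)$. Eliminating the arcs inside the twist regions from the Wirtinger presentation leaves the relations
\begin{align*}
(y_{i-1},y_i)&=B^{p_i}(x_{i-1},x_i)&&\text{for a downward region},\\
(y_i,y_{i-1})&=B^{-p_i}(x_i,x_{i-1})&&\text{for an upward region},\\
(y_{N-1},y_0^{-1})&=B^{p_N}(x_{N-1},x_0^{-1})&&\text{for the antiparallel region}.
\end{align*}
Two pairs are equal exactly when their products and their second entries are equal, and $B$ preserves products. The equalities of products say that there is an element $\gamma$ with $y_i=x_i\gamma^{-1}$ for $i$ even and $y_i=\gamma x_i$ for $i$ odd, where $0\le i<N$. So the knot group has generators $x_0,\dots,x_{N-1},\gamma$ and $N$ relations, which equate the second entries.

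Lift $x_i$ to the affine map with linear part $X_i$ and fixed point $u_i$. Its translation part is $(1-X_i)u_i$. Lift $\gamma$ to the translation by $w$.

Consider a downward region. Write $x,x',u,u'$ for $x_{i-1},x_i,u_{i-1},u_i$, and drop the subscript on $S$ and $G$. The relation is
\[\gamma x'=(xx')^k\,x''\,(xx')^{-k},\]
where $x''=x'$ if $p_i=2k$ and $x''=x$ if $p_i=2k+1$. Its linear part says that $G$ conjugates $\rho(x'')$ to $X'$. This also shows that $G$ is unchanged when $X$ and $X'$ are interchanged.

Put $e=S^{-1}(u'-u)$ and
\[o=u+X(1-X)^{-1}e=u'-(1-X')^{-1}e .\]
Then $x'(o)=o+e$ and $x(o+e)=o$, so $o$ is the fixed point of $xx'$. For either parity of $p_i$, the fixed point of the right side of the relation is therefore $o+(1-X')^{-1}Ge$. The relator translates by the difference of the translation parts of the two sides, which is
\[w+(1-X')(u'-o)-Ge=w+(1-G)S^{-1}(u'-u).\]
We write this as
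\[C_i(u_i-u_{i-1}+T_iw),\qquad T_i=S_i(1-G_i)^{-1}=\tfrac12(R_i+S_i).\]

For an upward region the same calculation applies with the two arcs interchanged and $p_i$ negated, which replaces $G_i$ by $G_i^{-1}$. The relator translates by
\[G_i^{-1}C_i(u_i-u_{i-1}+T_iw),\qquad T_i=S_iG_i(1-G_i)^{-1}=\tfrac12(R_i-S_i).\]

For the antiparallel region let $p_N=2k$. The relation equates $x_0\gamma^{-1}$ with the conjugate of $x_0$ by $(x_{N-1}x_0^{-1})^k$, and the latter element is the translation by $k(1-X_0)(u_{N-1}-u_0)$. So the relator translates by
\[-X_0w-k(1-X_0)^2(u_{N-1}-u_0)=kC_N(u_0-u_{N-1}+T_Nw),\qquad T_N=\tfrac12R_N .\]

Now set $u_0=0$. Adding its rows shows that the linear map
\[(u_1,\dots,u_{N-1},w)\mapsto(u_i-u_{i-1}+T_iw)_{i=1}^N\]
has determinant $\pm\det\sum T_i$. The alternating sum of the $S_i$ telescopes to zero, so $\sum T_i=\frac12\sum R_i$. Changing variables from fixed points to translation parts divides the determinant by $\prod_{i=1}^{N-1}\det(1-X_i)$. The definition of $\tau_\rho$ supplies the last factor $\det(1-X_0)^{-1}$.
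\end{proof}

\begin{lem}\label{three}
In cases \textup{(A)}, \textup{(B)} and \textup{(C)} of Lemma \ref{remaining}, $F_\chi$ takes both signs on $(0,\pi)$.
\end{lem}

\begin{proof}
By \eqref{Mi},
\[\lim_{\alpha\to0}\alpha M_i=\begin{cases}(1-\kappa_i)(z_i-1)/p_i&p_i\text{ odd},\\-2(1+\kappa_iz_i)/p_i&p_i\text{ even}.\end{cases}\]
Also $M_i(\pi/2)=\kappa_i/\sin(p_i\pi/2)$ for $p_i$ odd, and $M_i(\pi/2)=0$ for $p_i\equiv2\pmod4$. The square factors omitted below do not vanish at the points used.

\smallskip
(A) Here $z_1=z_2=r_2$ with $\kappa_1=\kappa_2=-\frac12$, and $z_3=z_4=r_0$. Up to a square, $F_\chi$ is $\sin5\alpha\cdot\det M$. We have $M(\pi/2)=0+\frac12-1+1=\frac12$. At $\alpha=\pi/4$ we have $M_3+M_4=0$ and
\[M_1+M_2=\sqrt2\,\Big(\frac1{\sqrt2}-\frac{r_2}2\Big)(r_2+\sqrt2)=\frac1{\sqrt2}.\]
So $F_\chi(\pi/4)<0<F_\chi(\pi/2)$.

\smallskip
(B) Put $u=\cos\frac{2\pi}5$ and $v=\cos\frac{4\pi}5$. Then $(z_i)=(r_1,r_0,r_3,r_4)$ and $(\kappa_i)=(u,v,1,u)$. Up to a square, $F_\chi$ is $\sin9\alpha\,(\cos^2\alpha-v^2)\det M$. The matrix $M(\pi/2)$ is the scalar $v-1-u=-1-\frac{\sqrt5}2$, so $F_\chi(\pi/2)<0$. On the other hand,
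\[\lim_{\alpha\to0}5\alpha M=(v-1-u)+\big((1-v)r_0-ur_1-(1-u)r_4\big).\]
The vector in the second bracket has coordinates $\big(\frac32,(1-2u)\sin\frac{2\pi}5\big)$, so its length is less than $2<|v-1-u|$. Hence $\det M>0$ and $F_\chi>0$ for small $\alpha$.

\smallskip
(C) Here $(z_i)=(r_2,r_0,r_2,r_1)$ and $(\kappa_i)=(-\frac12,-\frac12,1,-\frac12)$. Up to a square, $F_\chi$ is $-\sin9\alpha\,(\cos^2\alpha-\frac14)\det M$. We have
\[\lim_{\alpha\to0}\alpha M=\frac1{12}+\frac5{12}r_2+\frac3{2m}(r_0-r_1).\]
Since $r_0-r_1$ is orthogonal to $r_2$, this limit has negative determinant. So $F_\chi>0$ for small $\alpha$. Near $\pi/2$ the term $M_3=(\cos\alpha+r_2)\cot4\alpha$ is unbounded while the other $M_i$ are bounded, so $\det M\to-\infty$. Hence $F_\chi<0$ near $\pi/2$.
\end{proof}

\begin{thebibliography}{AKPR21}

\bibitem[AKPR21]{AKPR21} P.~Aceto, M.~H.~Kim, J.~Park and A.~Ray, \emph{Pretzel links, mutation, and the slice-ribbon conjecture}, Math. Res. Lett. 28 (2021), 945--966.

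\bibitem[Bel26]{Bel26} Y.~Belousov, \emph{Explicit formulae for the Alexander polynomial of pretzel knots}, Bull. Aust. Math. Soc. (2026), 1--11.

\bibitem[CG78]{CG78} A.~J.~Casson and C.~McA.~Gordon, \emph{On slice knots in dimension three}, Proc. Sympos. Pure Math. 32, Part 2, Amer. Math. Soc., 1978, 39--53.

\bibitem[CG86]{CG86} A.~J.~Casson and C.~McA.~Gordon, \emph{Cobordism of classical knots}, Progr. Math. 62, Birkh\"auser, 1986, 181--199.

\bibitem[Don87]{Don87} S.~K.~Donaldson, \emph{The orientation of Yang--Mills moduli spaces and 4-manifold topology}, J. Differential Geom. 26 (1987), 397--428.

\bibitem[FM66]{FM66} R.~H.~Fox and J.~W.~Milnor, \emph{Singularities of 2-spheres in 4-space and cobordism of knots}, Osaka J. Math. 3 (1966), 257--267.

\bibitem[Gil82]{Gil82} P.~M.~Gilmer, \emph{On the slice genus of knots}, Invent. Math. 66 (1982), 191--197.

\bibitem[GJ11]{GJ11} J.~Greene and S.~Jabuka, \emph{The slice-ribbon conjecture for 3-stranded pretzel knots}, Amer. J. Math. 133 (2011), 555--580.

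\bibitem[HKL10]{HKL10} C.~Herald, P.~Kirk and C.~Livingston, \emph{Metabelian representations, twisted Alexander polynomials, knot slicing, and mutation}, Math. Z. 265 (2010), 925--949.

\bibitem[KL99]{KL99} P.~Kirk and C.~Livingston, \emph{Twisted Alexander invariants, Reidemeister torsion, and Casson--Gordon invariants}, Topology 38 (1999), 635--661.

\bibitem[KLS22]{KLS22} M.~H.~Kim, C.~Lee and M.~Song, \emph{Non-slice 3-stranded pretzel knots}, J. Knot Theory Ramifications 31 (2022), 2250018.

\bibitem[Lec15]{Lec15} A.~G.~Lecuona, \emph{On the slice-ribbon conjecture for pretzel knots}, Algebr. Geom. Topol. 15 (2015), 2133--2173.

\bibitem[Lis07]{Lis07} P.~Lisca, \emph{Lens spaces, rational balls and the ribbon conjecture}, Geom. Topol. 11 (2007), 429--472.

\bibitem[Lon14]{Lon14} L.~Long, \emph{Slice ribbon conjecture, pretzel knots and mutation}, Ph.D. thesis, University of Texas at Austin, 2014.

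\bibitem[LW26]{LW26} A.~G.~Lecuona and A.~Wand, \emph{Fibered ribbon pretzels}, Bull. London Math. Soc. 58 (2026), e70271.

\bibitem[Mil17a]{Mil17a} A.~N.~Miller, \emph{Distinguishing mutant pretzel knots in concordance}, J. Knot Theory Ramifications 26 (2017); arXiv:1502.05077.

\bibitem[Mil17b]{Mil17b} A.~N.~Miller, \emph{The topological sliceness of 3-strand pretzel knots}, Algebr. Geom. Topol. 17 (2017), 3057--3079.

\bibitem[Sau26]{Sau26} S.~Saurabh, \emph{Exceptional pretzel knots are not algebraically slice}, preprint, arXiv:2609.34522.

\bibitem[Wad94]{Wad94} M.~Wada, \emph{Twisted Alexander polynomial for finitely presentable groups}, Topology 33 (1994), 241--256.

\end{thebibliography}

\end{document}
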